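\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cX{\mathcal{X}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cp}{cap}

\begin{document}

\title{On the Topology and the Surface Area of the Alpha-Shape\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the alpha-shape of $n$ uniform points in a smooth domain of $\R^d$. For fixed $\alpha$, it triangulates the boundary with probability tending to one if and only if $d\le4$, and for $d\ge6$ it is typically not a manifold. For shrinking $\alpha$, the threshold is $n^{-1/7}$ when $d=3$ and $n^{-1/19}$ when $d=4$. In every dimension we find the exact asymptotic bias and variance of its surface area and prove a central limit theorem. The variance has an extra logarithmic factor when $d\ge3$. For $C^3$ boundaries, we deduce asymptotically exact confidence intervals, of length $n^{-5/6}$ for a perimeter in the plane and $n^{-3/4}\sqrt{\log n}$ for a surface area in space.
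\end{abstract}

\section{Introduction}

The $\alpha$-shape \citep{EKS,EM} is a standard way of turning points scattered in a domain into a polyhedral model of its boundary. Two things are asked of such a model. It should be a surface of the right topological type, and its area should approximate the true one with an error whose distribution is understood.

For a uniform sample from a smooth planar domain, \citet{AR} showed that, with high probability, the $\alpha$-shape projects one-to-one onto the boundary. They deduced that its length converges to the perimeter at rate $(\log n/n)^{2/3}$. Two of the problems they left open concern us here. The first is to find the asymptotic mean, variance and distribution of the estimator. The second is the case of dimension $d\ge3$, to which they could not extend the one-to-one correspondence (their Proposition~7).

We solve both problems under their assumptions. The correspondence turns out to hold for $d\le4$ and to fail for $d\ge5$. The limit theory for the area holds nevertheless in every dimension, in a form that differs from that of convex hulls as soon as $d\ge3$.

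\subsection{Related work}

For a smooth convex set in the plane, the mean perimeter of the sample convex hull was found by \citet{RS}, and its variance and normal limit by \citet{BH}. See \citet{Reitzner,CY,TTW} for limit theorems in higher dimensions. Without convexity, \citet{CFP} proved that the perimeter of the $r$-convex hull is consistent. In general dimension, \citet{ACF} obtained the rate $n^{-2/(d+1)}$, up to logarithms, for the surface area of the $\alpha$-convex hull. They noted the lack of a bias correction like the one of \citet{APR} for the volume. We know of no earlier limit distribution for a surface area estimator based on a sample from inside a non-convex set.

Deterministic topological guarantees for reconstructions based on $\alpha$-shapes, from points on or near a curve or surface, are given by \citet{BB}, \citet{St} and \citet{ACDL}. Nearly flat simplices, called slivers, are a well-known obstacle in that literature. The last paper obtains homeomorphisms by excluding simplices that contain a normal direction, and Proposition~\ref{prp:structure}(ii) below is a statement of that kind.

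We borrow several tools. Lemma~\ref{lem:cap} and Proposition~\ref{prp:depth} adapt estimates of \citet{AR}. Parabolic rescaling near the boundary comes from \citet{SY}, and the triangulation that appears in the limit is closely related to the $\beta$-Delaunay tessellation of \citet{GKT}. Dependency graphs, and variance lower bounds obtained by moving one point, are used as in \citet{Reitzner}.

\subsection{The $r$-rolling condition}

Let $d\ge2$ and $m=d-1$. We write $B(x,t)$ for an open ball, $\mu$ for Lebesgue measure and $\lambda$ for $m$-dimensional Hausdorff measure. Throughout, we assume the following.
\begin{quote}
\emph{$S\subset\R^d$ is nonempty and compact, and at each $y\in\Gamma:=\partial S$ there is a unit vector $\eta_y$ with $B(y-r\eta_y,r)\subset S$ and $B(y+r\eta_y,r)\cap S=\emptyset$.}
\end{quote}
We use the following standard consequences \citep{Federer,Walther}. The set $\Gamma$ is a closed $C^1$ hypersurface of reach at least $r$, and $\eta$ is $(1/r)$-Lipschitz. For small $t$ and $y\in\Gamma$, we have $\lambda(\Gamma\cap B(y,t))\asymp t^m$. At almost every $y$, the derivative $L_y$ of $\eta$ exists and is a symmetric operator on the tangent space $T_y$, of norm at most $1/r$. We set $L_y=0$ elsewhere. When $d=2$, $L_y$ is the curvature $\kappa$, which is positive where $S$ is strictly convex.

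Let $\rho$ be the signed distance to $\Gamma$, negative inside $S$. Let $P$ be the metric projection onto $\Gamma$ and put $\eta(x)=\eta_{P(x)}$. For $\alpha<r$, the map $(y,s)\mapsto x=y+s\eta_y$ is bi-Lipschitz from $\Gamma\times[-\alpha,\alpha]$ onto $\{|\rho|\le\alpha\}$. Its inverse is $(P,\rho)$ and its Jacobian is $J(x)=\det(I+sL_y)$.

\subsection{The estimator}

Let $\cX_n$ consist of $n$ independent uniform points in $S$. A ball is \emph{empty} if it contains no sample point. The simplex spanned by $d$ affinely independent sample points is an \emph{$\alpha$-face} if these points lie on the boundary of an empty open ball of radius $\alpha$. As in \citet{AR}, the \emph{$\alpha$-shape} $C_\alpha=C_\alpha(\cX_n)$ is the union of the $\alpha$-faces, and $\lambda(\Gamma)$ is estimated by $\lambda(C_\alpha)$.

\subsection{Main results}

\begin{thm}\label{thm:top}
Let $d\ge3$. Suppose that $\alpha_n\le\bar\alpha<r$ and $n\alpha_n^d/\log n\to\infty$, and put
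\[
\gamma_n=\big(n^{d-5}\,\alpha_n^{1-5d}\big)^{1/(d+1)}.
\]
There is a constant $A$, depending only on $(S,r,\bar\alpha)$, such that
\begin{align*}
e^{-A\gamma_n}-o(1)&\le\P\big(P:C_{\alpha_n}\to\Gamma\text{ is a homeomorphism}\big)\\
&\le\P\big(C_{\alpha_n}\text{ is a closed topological manifold}\big)\le e^{-\gamma_n/A}+o(1).
\end{align*}
\end{thm}

\begin{rem}
For $d=3$, both probabilities tend to one if $\alpha_n\gg n^{-1/7}$ and to zero if $\alpha_n\ll n^{-1/7}$. For $d=4$ the threshold is $n^{-1/19}$. For $d=5$ they stay away from zero and one if $\alpha$ is fixed, and tend to zero if $\alpha_n\to0$. For $d\ge6$ they tend to zero for every sequence $\alpha_n$ allowed in the theorem.
\end{rem}

For the area, the natural scale is $h=(\mu(S)/n)^{1/(d+1)}$.

\begin{thm}\label{thm:area}
Let $d\ge2$ and fix $\alpha\in(0,r)$. There are constants $\beta\in\R$ and $\sigma^2\in(0,\infty)$, given by \eqref{beta}, \eqref{sigma} and \eqref{sigma2}, such that
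\[
\E\lambda(C_\alpha)=\lambda(\Gamma)+(\beta+o(1))h^2,\qquad
\Var\lambda(C_\alpha)\sim
\begin{cases}\sigma^2h^{5},&d=2,\\ \sigma^2h^{d+3}\log(1/h),&d\ge3.\end{cases}
\]
Moreover, $(\lambda(C_\alpha)-\E\lambda(C_\alpha))/\sqrt{\Var\lambda(C_\alpha)}$ converges in distribution to the standard normal law.
\end{thm}

To describe the constants, let $K_y=L_y+I/\alpha$, which is positive definite. For $b>0$ put
\[
D_y(b)=\{u\in T_y:\<K_yu,u\>\le2b\},\quad
\omega_y(b)=\int_{D_y(b)}\big(b-\tfrac12\<K_yu,u\>\big)du,\quad
\pi_y(b)=\frac{\det K_y}{d!}e^{-\omega_y(b)}.
\]
For $w=(w_1,\dots,w_d)\in T_y^d$, let $[w]$ be its convex hull and let $\Delta=\Delta(w)$ be $m!$ times the volume of $[w]$. Let $V$ be $(m-1)!$ times the $(m-1)$-volume of $[w_1,\dots,w_m]$, with $V=1$ if $m=1$. Let $\phi_w$ be the affine function with $\phi_w(w_i)=\|w_i\|^2/2\alpha$ for all $i$, and put $Q=\Delta\|\nabla\phi_w\|$. By Cramer's rule $Q^2$ is a polynomial in $w$, so $Q$ is also defined where $\Delta=0$. Finally, let
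\begin{equation}\label{xiy}
\xi_y(b,w)=\int_{[w]}\big(\tfrac12\|\nabla f\|^2+f\tr L_y\big),\qquad f(u)=\phi_w(u)-b+\tfrac12\<L_yu,u\>.
\end{equation}
Then
\begin{equation}\label{beta}
\beta=\int_\Gamma\int_0^\infty\pi_y(b)\int_{D_y(b)^d}\Delta\,\xi_y\;dw\,db\,dy.
\end{equation}
For $d\ge3$, with $\Pi$ the affine hull of $w_1,\dots,w_m$,
\begin{equation}\label{sigma}
\sigma^2=\frac1{2(m!)^2}\int_\Gamma\int_0^\infty\pi_y(b)\int_{D_y(b)^m}\int_{\Pi\cap D_y(b)}\frac{Q^4}{V}\;dw_d\,dw_1\cdots dw_m\,db\,dy.
\end{equation}
The last integral runs over flat configurations only. Thus, for $d\ge3$, the leading term of the variance comes entirely from slivers.

\begin{rem}
In the plane, with $k=\kappa+1/\alpha$, formula \eqref{beta} reduces to
\begin{equation}\label{beta2}
\beta=c_0\int_\Gamma\frac{k^2-8\kappa k-2\kappa^2}{k^{2/3}}\,d\lambda,\qquad
c_0=\frac{(3/2)^{2/3}}{30}\int_0^\infty t^{5/3}e^{-t}dt\approx0.0657.
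\end{equation}
Formally setting $1/\alpha=0$ gives the constant of \citet{RS}.
\end{rem}

The bias can be removed by extrapolation, as in the generalized jackknife \citep{SGO}. Fix an integer $M\ge2$ and let $n'=\lfloor n/(3M)\rfloor$. Take disjoint subsamples $\mathcal Y_1,\dots,\mathcal Y_M$ of size $n'$ and $\mathcal Y'_1,\dots,\mathcal Y'_M$ of size $2n'$, and put
\[
\hat\lambda_j=\frac{2^{2/(d+1)}\lambda(C_\alpha(\mathcal Y'_j))-\lambda(C_\alpha(\mathcal Y_j))}{2^{2/(d+1)}-1}.
\]
Let $\hat\lambda$ and $\hat s^2$ be the sample mean and the unbiased sample variance of $\hat\lambda_1,\dots,\hat\lambda_M$.

\begin{thm}\label{thm:ci}
Let $d\in\{2,3\}$, fix $\alpha\in(0,r)$, and suppose that $\Gamma$ is $C^3$. Then $\sqrt M(\hat\lambda-\lambda(\Gamma))/\hat s$ converges in distribution to Student's law with $M-1$ degrees of freedom. Both $\hat\lambda-\lambda(\Gamma)$ and $\hat s$ are $O_P(n^{-5/6})$ if $d=2$, and $O_P(n^{-3/4}\sqrt{\log n})$ if $d=3$.
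\end{thm}

\subsection{Content}

Section~\ref{sec:geom} describes a single face, and Section~\ref{sec:faces} the collection of all faces. Theorem~\ref{thm:top} is proved in Section~\ref{sec:top}, and Theorems~\ref{thm:area} and~\ref{thm:ci} in Section~\ref{sec:area}. Section~\ref{sec:num} compares \eqref{beta2} with published simulations, and Section~\ref{sec:disc} lists some remaining questions.

\subsection{Notation and preliminaries}

Let $\tau=n/\mu(S)=h^{-(m+2)}$. We always take $h$ sufficiently small. In \emph{coordinates at} $y\in\Gamma$, the pair $(v,s)\in T_y\times\R$ denotes the point $y+v+s\eta_y$, and vectors are split in the same way. The \emph{depth} of $z\in\R^d$, or of the ball $B(z,\alpha)$, is $a=\alpha-\rho(z)$, and its rescaled depth is $b=a/h^2$. We put
\[
\Cp(z)=\bar B(z,\alpha)\cap S,\qquad \Omega_y(t)=\{x\in S:\|x-y\|\le t,\ \rho(x)\ge-t^2\}.
\]

The letter $A$ denotes a positive constant that may change from one occurrence to the next. In Sections~\ref{sec:geom} and~\ref{sec:faces} it depends only on $(d,\alpha,r)$, as does the small constant $a_0\in(0,\alpha/2)$. We write $X\lesssim Y$, or $X=O_b(Y)$, when $|X|\le A(1+b)^AY$. The coordinates $(P,\rho)$ give $\mu(\Omega_y(t))\le At^{m+2}$ for small $t$, and $\lambda(\Gamma)\le A\mu(S)$.

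\section{Some geometrical results}\label{sec:geom}

\begin{lem}\label{lem:cap}
(i) In coordinates at any $y\in\Gamma$, $|\rho(v,s)-s|\le A\|v\|^2$ whenever $|s|\le(\alpha+r)/2$.

(ii) Let $z$ have depth $a\in[0,a_0]$. In coordinates at $P(z)$, every $x=(v,s)$ in the convex hull of $\Cp(z)$ satisfies $\|v\|\le A\sqrt a$, $|s|+|\rho(x)|\le Aa$ and $\eta(x)=(O(\sqrt a),1+O(a))$.

(iii) If $0<t\le a_0$, $\alpha/2\le\alpha'\le\alpha$ and $\rho(z)\le\alpha'-t$, then $\mu(B(z,\alpha')\cap S)\ge t^{(d+1)/2}/A$.
\end{lem}

\begin{proof}
The two rolling balls give $r-\|x-(0,r)\|\le\rho(x)\le\|x-(0,-r)\|-r$, which implies (i).

In (ii) we have $z=(0,\alpha-a)$. A point of the cap lies in $\bar B(z,\alpha)$ and outside $B((0,r),r)$, so $s\ge-a$ and
\[
2rs\le\|v\|^2+s^2\le2(\alpha-a)s+2\alpha a.
\]
Hence $s\le\alpha a/(r-\alpha)$ and $\|v\|^2\le Aa$. These bounds pass to the convex hull. The other two follow from (i) and from the fact that $\eta$ is a Lipschitz field of unit vectors.

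In (iii) we may assume that $\rho(z)>-\alpha$. Use coordinates at $P(z)$. The volume of $B(z,\alpha')\cap B((0,-r),r)$ is smallest when $\rho(z)=\alpha'-t$, and this set then contains $\{\|v\|\le\sqrt t/A,\ |s+t/2|\le t/4\}$.
\end{proof}

A \emph{marked simplex} is a pair $(F,z)$, where $F=[x_1,\dots,x_d]$, the $x_i$ lie in $S\cap\partial B(z,\alpha)$, and $x_1,\dots,x_d,z$ are affinely independent. We call $z$ a \emph{mark} of $F$. A simplex has at most two marks, which are mirror images in its hyperplane. Let $\nu$ be the unit normal of $F$ that points to the side of $z$, and let $N=m!\lambda(F)\nu$. Put $u_i=(x_i-z)/\alpha$ and $\delta_k=\|u_1\wedge\dots\wedge u_k\|$, with $\delta_0=1$.

The marked simplex is \emph{shallow} if $z$ has depth at most $a_0$. It is then described by $y=P(z)$, by $b$, and by the points $w_i\in T_y$ such that
\begin{equation}\label{param}
x_i=z+\alpha\frac{hw_i-\alpha\eta_y}{\sqrt{\alpha^2+h^2\|w_i\|^2}}
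=\Big(hw_i+O_b(h^3),\ h^2\Big(\frac{\|w_i\|^2}{2\alpha}-b\Big)+O_b(h^4)\Big).
\end{equation}
Let $D_{y,h}(b)$ be the set of $w_i$ for which $x_i\in S$. By Lemma~\ref{lem:cap} it lies in $\bar B(0,A\sqrt b)$, so that $\Delta,Q,V\lesssim1$. The \emph{score} of a shallow marked simplex is
\[
\xi(F,z)=\int_F\Big(1-\frac{\<\nu,\eta(x)\>}{J(x)}\Big)d\lambda(x).
\]
The restriction of $P$ to $F$ has Jacobian $|\<\nu,\eta\>|/J$. So the score is the area of $F$ minus the signed area of its projection. We say that $(F,z)$ is \emph{folded} if $\<\nu,\eta(x)\>\le0$ for some $x\in F$.

For $x\in F$, write $N_\parallel=\<N,\eta(x)\>$ and $N_\perp=\|N-N_\parallel\eta(x)\|$. The next lemma exhibits two different scales. A face can be steep once $\Delta$ is of order $h$, but it can fold only when $\Delta$ is of order $h^2$.

\begin{lem}\label{lem:face}
For a shallow marked simplex and any $x\in F$,
\begin{gather}
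\pm N=h^m\Delta\cdot(-h\nabla\phi_w,1)+\big(O_b(h^{m+3}),O_b(h^{m+2})\big),\label{N}\\
\<N,z-x_1\>=\alpha^d\delta_d,\qquad \delta_d=(h/\alpha)^m\Delta\,(1+O(a)),\label{delta}\\
N_\parallel=h^m\Delta+O_b(h^{m+2}),\qquad N_\perp\lesssim h^{m+1},\label{Npar}\\
\xi\lesssim h^{m+2}/\max\{\Delta,h\}.\label{xibound}
\end{gather}
If it is folded, then $\Delta\lesssim h^2$ and $\lambda(F)\lesssim h^{m+1}$. If $d=2$, it is not folded and $\xi\lesssim h^3$.
\end{lem}

\begin{proof}
Up to sign, $N$ is the cross product of the vectors $x_i-x_1$. Expanding its minors with \eqref{param} gives \eqref{N}. Both sides of the first identity in \eqref{delta} equal $d!$ times the volume of $[x_1,\dots,x_d,z]$. By \eqref{param}, $\delta_d=\alpha h^m\Delta\prod_i(\alpha^2+h^2\|w_i\|^2)^{-1/2}$, which gives the second.

Both $(z-x_1)/\alpha$ and $\eta(x)$ have the form $(O_b(h),1+O_b(h^2))$, while $N=(O_b(h^{m+1}),O_b(h^m))$. Their scalar products with $N$ therefore differ by $O_b(h^{m+2})$, and \eqref{Npar} follows from \eqref{delta}.

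Next, $m!\,\xi$ is the average over $F$ of
\begin{equation}\label{split}
(\|N\|-N_\parallel)+N_\parallel(1-1/J).
\end{equation}
The second term is $O_b(h^{m+2})$, since $|1-1/J|\le A|\rho|$. If $N_\parallel\ge h^m\Delta/2$, the first term is at most $\min\{N_\perp,N_\perp^2/(2N_\parallel)\}\lesssim h^{m+2}/\max\{\Delta,h\}$. Otherwise \eqref{Npar} forces $\Delta\lesssim h^2$ and $\|N\|\lesssim h^{m+1}$, and the same bound holds. This proves \eqref{xibound} and the claim about folded simplices.

If $d=2$, then $\nu$ is a positive multiple of $-(u_1+u_2)$, so $\|\nu-\eta(x)\|\le A\sqrt a$. This gives the last claim.
\end{proof}

Call $y\in\Gamma$ \emph{regular} if $\eta$ is differentiable at $y$ and $y$ is a Lebesgue point of $H=\tr L$. Almost every point is regular. Note that $\Delta\xi_y$ is a polynomial in $(b,w)$, and that it equals $Q^2/(2\,m!)$ where $\Delta=0$.

\begin{lem}\label{lem:limit}
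Fix a regular point $y$ and $b>0$. As $h\to0$,
\[
D_y(b-o(1))\subset D_{y,h}(b)\subset D_y(b+o(1)),\qquad \tau\mu(\Cp(z))=\omega_y(b)+o(1),
\]
and, uniformly in $w\in D_{y,h}(b)^d$,
\begin{equation}\label{expansion}
h^{-m-2}\Delta\,\xi=\Delta\,\xi_y(b,w)+O_b\big(\min\{1,h^2/\Delta^2\}\big)+o(1).
\end{equation}
If $\Gamma$ is $C^3$, each $o(1)$ is $O_b(h)$, uniformly in $y\in\Gamma$ and $b\le\log^2(1/h)$, with constants that may depend on $S$.
\end{lem}

\begin{proof}
Near $y$, $\Gamma$ is the graph $s=-\frac12\<L_yv,v\>+o(\|v\|^2)$. Let $x=(hu,h^2s)$ with $(u,s)$ bounded. Since $x=P(x)+\rho(x)\eta(x)$, the first coordinate of $P(x)$ is $hu+O(h^3)$, and
\begin{equation}\label{taylor}
\rho(x)=h^2\big(s+\tfrac12\<L_yu,u\>+o(1)\big),\qquad \eta(x)=\big(h(L_yu+o(1)),\,1+O(h^2)\big).
\end{equation}
The first two claims follow from \eqref{param} and \eqref{taylor}.

If $\Delta\le h$, then \eqref{expansion} follows from \eqref{xibound}. Let $\Delta>h$. By \eqref{Npar}, $N_\parallel=h^m\Delta(1+O_b(h))$, and the sign in \eqref{N} is $+$. If $x\in F$ and $u\in[w]$ have the same barycentric coordinates, then \eqref{N} and \eqref{taylor} give
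\[
\rho(x)=h^2(f(u)+o(1)),\qquad N_\perp=h^{m+1}\big(\Delta\|\nabla f(u)\|+o(1)\big).
\]
The first term of \eqref{split} is therefore
\[
\frac{N_\perp^2}{2N_\parallel}+O\Big(\frac{N_\perp^4}{N_\parallel^3}\Big)
=\frac{h^{m+2}}{\Delta}\Big(\tfrac12\Delta^2\|\nabla f(u)\|^2+O_b(h^2/\Delta^2)+o(1)\Big).
\]
In the second term, $1-1/J=\rho(x)H(P(x))+O_b(h^4)$. As $F$ is not folded, $P$ is injective on it. By the area formula, replacing $H(P(x))$ with $H(y)$ changes the average of the second term by
\[
O_b\Big(h^2\int_{P(F)}|H-H(y)|\,d\lambda\Big)=o(h^{m+2}).
\]
After this replacement, the second term is $h^{m+2}(\Delta f(u)H(y)+o(1))$. Averaging over $u\in[w]$ gives \eqref{expansion}.

If $\Gamma$ is $C^3$, then $H$ is Lipschitz and the terms $o(1)$ in \eqref{taylor} are $O_b(h)$. All the other errors above were already $O_b(h)$.
\end{proof}

We need a formula of Blaschke--Petkantschin type for spheres of fixed radius. For $1\le k\le d$, let $\Lambda_k=\bigcap_{i\le k}\partial B(x_i,\alpha)$. For almost all $(x_1,\dots,x_k)$ this is empty or a sphere of dimension $d-k$, on which $\delta_k$ is a positive constant. We equip it with $(d-k)$-dimensional Hausdorff measure, and set $\Lambda_0=\R^d$.

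\begin{lem}\label{lem:BP}
For $0\le k\le m$, almost all $(x_1,\dots,x_k)$ and measurable $g\ge0$,
\begin{equation}\label{BP1}
\int_{\R^d}\int_{\Lambda_{k+1}}g\;dz\,dx_{k+1}=\int_{\Lambda_k}\int_{\partial B(z,\alpha)}g\,\frac{\delta_{k+1}}{\delta_k}\,d\lambda(x_{k+1})\,dz.
\end{equation}
Consequently, for $1\le k\le d$,
\begin{equation}\label{BP2}
\int_{(\R^d)^k}\int_{\Lambda_k}g\;dz\,dx=\int_{\R^d}\int_{\partial B(z,\alpha)^k}g\,\delta_k\;d\lambda^k\,dz.
\end{equation}
\end{lem}

\begin{proof}
The tangent space of $\Lambda_k$ at $z$ is $\{u_1,\dots,u_k\}^\perp$. Hence the gradient of $z\mapsto\|x_{k+1}-z\|$ on $\Lambda_k$ has norm $\delta_{k+1}/\delta_k$, where $u_{k+1}$ is the direction of $x_{k+1}-z$. Apply the coarea formula to this function, and integrate over $x_{k+1}$ in polar coordinates about $z$. This gives \eqref{BP1} for almost every value of the radius of the last sphere. Both sides are continuous in that radius when $g$ is continuous with compact support in $\{\delta_{k+1}>0\}$, and such $g$ suffice. Iterating \eqref{BP1} gives \eqref{BP2}.
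\end{proof}

\begin{lem}\label{lem:flat}
Let $R\ge1$ and let $D=\bar B(0,R)\subset\R^m$. Then $\int_{D^m}V^{-1}\le AR^A$. The image of Lebesgue measure on $D^d$ under $\Delta$ has a density bounded by $AR^A$.
\end{lem}

\begin{proof}
$V$ is the product, over $2\le j\le m$, of the distances from $w_j$ to the affine hull of $w_1,\dots,w_{j-1}$. Each of these hulls has codimension at least two, so we may integrate successively in $w_m,\dots,w_1$. For the second claim, write $\Delta=V\operatorname{dist}(w_d,\Pi)$ and integrate in $w_d$ first.
\end{proof}

\section{Some properties of $\alpha$-faces}\label{sec:faces}

In this section the sample is either $\cX_n$ or a Poisson process of intensity $\tau$ on $S$. We write $\P_\circ$, $\E_\circ$ and $\Var_\circ$ in the Poisson case. Almost surely the sample is in general position, and no simplex that it spans has circumradius exactly $\alpha$. We assume this from now on.

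A \emph{marked face} is a marked simplex $(F,z)$ whose vertices are sample points and whose ball $B(z,\alpha)$ is empty. An $\alpha$-face for which both balls are empty is called a \emph{flap}. Let $\cE_t$ be the event that every empty ball of radius $\alpha$ has depth at most $t$.

\begin{prp}\label{prp:depth}
In both models, for $0<t\le a_0$, the probability that $\cE_t$ fails is at most $A\mu(S)t^{-d}\exp(-\tau t^{(d+1)/2}/A)$.
\end{prp}

\begin{proof}
A maximal $(t/4)$-separated subset of $\{\rho\le\alpha-t\}$ has at most $A\mu(S)t^{-d}$ points. If $\cE_t$ fails, the ball of radius $\alpha-t/4$ around one of them is empty. Apply Lemma~\ref{lem:cap}(iii) and the union bound.
\end{proof}

The next result is deterministic. Its first part takes the place of the one-to-one correspondence, and remains true when the correspondence fails.

\begin{prp}\label{prp:structure}
On $\cE_{a_0}$ the following hold.

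(i) $\displaystyle\lambda(C_\alpha)-\lambda(\Gamma)=\sum_{\text{marked faces}}\xi(F,z)-\sum_{\text{flaps}}\lambda(F)$.

(ii) If no marked face is folded, then $P:C_\alpha\to\Gamma$ is a homeomorphism.

(iii) If there is a flap, then $C_\alpha$ is not a closed manifold.
\end{prp}

\begin{proof}
Let $U$ be the union of the Delaunay $d$-simplices of circumradius less than $\alpha$. Every $\alpha$-face is a Delaunay facet. Consider a Delaunay facet $F$ with circumcenter $c$, circumradius $R<\alpha$ and unit normal $e$. The centers of the empty spheres through its vertices are the points $c+te$ with $t$ in an interval $[t_-,t_+]$. The endpoints correspond to the circumcenters of the adjacent simplices on the sides $-e$ and $+e$, and are infinite when there is no such simplex. The marks correspond to $t=\pm\sqrt{\alpha^2-R^2}$. There are three cases.
\begin{itemize}
\item Exactly one mark lies in the interval. Then exactly one adjacent simplex is in $U$, and it is on the side opposite to that mark.
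\item Both marks do. Then $F$ is a flap, and no adjacent simplex is in $U$.
\item Neither does. Then $U$ lies on both sides of $F$ or on neither.
\end{itemize}
A facet with $R>\alpha$ has no mark and no adjacent simplex in $U$. Thus $\partial U$ is the union of the $\alpha$-faces that are not flaps, with outer normal $\nu$, and the relative interior of a flap misses $U$.

Each point of $U$ is at distance less than $\alpha$ from a vertex, so $U\subset\{\rho<\alpha\}$. If $\rho(x)\le-\alpha$, then on $\cE_{a_0}$ no empty ball of radius $\alpha$ has $x$ in its closure. The same then holds for larger balls and for half-spaces, so $x\in U$. Hence each normal segment $I_y=\{y+s\eta_y:|s|\le\alpha\}$ starts in $U$ and ends outside $U$. By Lemma~\ref{lem:cap}, $C_\alpha\subset\{|\rho|<\alpha\}$.

(i) By the area formula, for almost every $y$ the segment $I_y$ meets $\partial U$ only transversally and in relative interiors of faces. The number of exits from $U$ then exceeds the number of entries by one. Integrating over $y$ gives $\int_{\partial U}\<\nu,\eta\>J^{-1}d\lambda=\lambda(\Gamma)$. The two marks of a flap give opposite normals, so their scores add up to $2\lambda(F)$. The identity follows.

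(ii) One of the two marks of a flap is always folded, so here $C_\alpha=\partial U$. Near $x\in\partial U$, the set $U$ coincides with $x+\mathcal K$ for a cone $\mathcal K$ that is a finite union of full-dimensional polyhedral cones. For all $e$ close to $\eta(x)$, every boundary face of $\mathcal K$ has $\<\nu,e\>>0$. A generic line with direction $e$ can therefore leave $\mathcal K$ but cannot enter it. Taking closures gives $\mathcal K-te\subset\mathcal K$ for $t>0$. As $e$ ranges over an open set, $x-t\eta(x)$ is interior to $U$ for small $t>0$. Also $x+t\eta(x)\notin U$ for small $t>0$, since otherwise $x$ would be interior to $U$.

So every point of $I_y\cap\partial U$ is an isolated exit point, and there is exactly one such point. Thus $P$ is a continuous bijection between the compact sets $C_\alpha$ and $\Gamma$.

(iii) Let $x$ be a vertex of a flap and let $G$ be its Voronoi cell. If $z\in G$ and $\|z-x\|=\alpha$, then $B(z,\alpha)$ is empty and $x\in\Cp(z)$, so $\<z-x,\eta(x)\>>0$ by Lemma~\ref{lem:cap}(ii). The convex set $\{z\in G:\<z-x,\eta(x)\>\le0\}$ contains $x$, and hence lies in $B(x,\alpha)$. Minimizing $\<\cdot,\eta(x)\>$ over $G$ produces a vertex of $G$ in $B(x,\alpha)$. This is the circumcenter of a simplex of $U$ with vertex $x$. So $x\in U$, and therefore $x\in\partial U$.

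The faces of $\partial U$ form an $m$-cycle modulo 2. In a triangulated closed $m$-manifold, every such cycle is a union of connected components. If $C_\alpha$ were such a manifold, the flap, which touches $\partial U$, would lie in $\partial U$. This is a contradiction.
\end{proof}

\begin{prp}\label{prp:intensity}
For any measurable $g\ge0$ supported on shallow marked simplices,
\begin{equation}\label{intensity}
\frac{\tau^d}{d!}\int_{S^d}\sum_zg(F,z)\,dx=h^{-m}\int_\Gamma\int_0^{a_0/h^2}\int_{D_{y,h}(b)^d}g\,\Delta\,j\;dw\,db\,dy,
\end{equation}
where $j=(1+O(a))\det K_y/d!$ lies between $1/A$ and $A$. The Poisson expectation of the sum of $g$ over marked faces is the same integral with the additional factor $e^{-\tau\mu(\Cp(z))}\le Ae^{-b/A}$.
\end{prp}

\begin{proof}
Use \eqref{BP2} with $k=d$. In the coordinates \eqref{param}, $d\lambda(x_i)=h^m(1+O(a))\,dw_i$ and $dz=h^2\det(I+(\alpha-a)L_y)\,db\,dy$, while $\delta_d$ is given by \eqref{delta}. The second statement follows from the multivariate Mecke formula \citep[Th.~4.4]{LP} and Lemma~\ref{lem:cap}(iii).
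\end{proof}

We can now count folds and flaps.

\begin{prp}\label{prp:folds}
(i) For a Borel set $\Gamma'\subset\Gamma$, the Poisson expectation of the number of folded shallow marked faces with $P(z)\in\Gamma'$ is at most $A\lambda(\Gamma')h^{4-m}$.

(ii) Let $d\ge3$. There is an event, determined by the sample in $\{\rho\ge-Ah^2\}$, on which a flap exists and whose complement has $\P_\circ$-probability at most $\exp(-\lambda(\Gamma)h^{4-m}/A)$.
\end{prp}

\begin{proof}
(i) A folded simplex has $\Delta\lesssim h^2$. By Lemma~\ref{lem:flat}, the integral of $\Delta$ over such $w$ is $O_b(h^4)$. Apply Proposition~\ref{prp:intensity}.

(ii) Take affinely independent points $w_1^*,\dots,w_m^*$ near the origin, and let $w_d^*$ be their barycenter. Since $m\ge2$ and $\|\cdot\|^2$ is strictly convex, the points $(w_i^*,\|w_i^*\|^2)$ are affinely independent. As $\Delta(w^*)=0$, this means that $Q(w^*)>0$. Fix a small neighborhood $\mathcal W$ of $w^*$ on which $Q,V\ge1/A$. By Lemma~\ref{lem:cap}(i), we can arrange that $\mathcal W\subset D_{y,h}(b)^d$ for all $y$ and all $b\in[1,2]$, under any isometric identification of $T_y$ with $\R^m$.

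Given $y_0\in\Gamma$, consider the marked simplices with
\begin{equation}\label{special}
\|y-y_0\|\le h,\qquad 1\le b\le2,\qquad w\in\mathcal W,\qquad \Delta\le h^2.
\end{equation}
For these, $\|N\|\ge h^{m+1}/A$ by \eqref{N}. By \eqref{delta}, the distance from $z$ to the hyperplane of $F$ is $t=\<\nu,z-x_1\>\le Ah$. Since $z-x_1=\alpha\eta_y+O(h)$, we also have $|\<\nu,\eta_y\>|\le Ah$. The other mark is therefore
\[
z-2t\nu=(O(h),\alpha+O(h^2)).
\]
By Lemma~\ref{lem:cap}, it has depth $O(h^2)$, and both caps lie in $\Omega=\Omega_{y_0}(A_1h)$ for a suitable constant $A_1$.

If $\Omega$ contains exactly $d$ sample points and they form such a simplex, then that simplex is a flap. We have $\tau\mu(\Omega)\le A$. By \eqref{intensity}, this event has Poisson probability at least
\[
A^{-1}\int_{\mathcal W\cap\{\Delta\le h^2\}}\Delta\,dw\ge h^4/A.
\]
There are at least $\lambda(\Gamma)h^{-m}/A$ points $y_0$ whose sets $\Omega$ are disjoint, and the corresponding events are independent. Their union is the required event.
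\end{proof}

The following standard comparison transfers results from one model to the other.

\begin{lem}\label{lem:poisson}
Let $S_n\subset S$ with $p=\mu(S_n)/\mu(S)\to0$, where $S$ may also depend on $n$. The law of $\cX_n\cap S_n$ has density at most $1+o(1)$ with respect to its Poisson counterpart. In particular, their total variation distance tends to zero.
\end{lem}

\begin{proof}
On configurations with $k$ points, the density equals $\P(\mathrm{Poi}(n-np)=n-k)/\P(\mathrm{Poi}(n)=n)$. By Stirling's formula, the largest Poisson probability with mean $t$ is asymptotic to $(2\pi t)^{-1/2}$.
\end{proof}

Finally, we localize. Put
\[
\ell=\log(1/h),\qquad \eps=h^2\ell^2.
\]
Take a maximal $\sqrt\eps$-separated set $\{y_i\}$ in $\Gamma$ and the associated nearest-point partition $\{\Gamma_i\}$, so that $\lambda(\Gamma_i)\asymp\eps^{m/2}$. Let $\cF_i$ be the set of marked faces of depth at most $\eps$ with $P(z)\in\Gamma_i$, and let $\cF=\bigcup_i\cF_i$. By Lemma~\ref{lem:cap}, the sample in $\Omega_i=\Omega_{y_i}(A\sqrt\eps)$ determines $\cF_i$. It also determines which of these faces appear in $\cF$ with both marks. Each $\Omega_i$ meets at most $A$ of the others. In the Poisson model, the $\cF_i$ therefore have a dependency graph of bounded degree. The whole of $\cF$ is determined by the sample in $\{\rho\ge-\eps\}$, a set of relative volume at most $A\eps$.

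\section{Proof of Theorem~\ref{thm:top}}\label{sec:top}

Dilate the set and the sample by the factor $\bar\alpha/\alpha_n\ge1$. The radius becomes $\bar\alpha$ and the $r$-rolling condition is preserved, so the constants of Sections~\ref{sec:geom} and~\ref{sec:faces} do not depend on $n$. For the dilated set,
\[
\tau\asymp n\alpha_n^d,\qquad \mu(S)\le An,\qquad \lambda(\Gamma)\asymp\alpha_n^{-m},\qquad \lambda(\Gamma)h^{4-m}\asymp\gamma_n.
\]
Since $\tau/\log n\to\infty$, we have $h\to0$, and $\P(\cE_{a_0})\to1$ by Proposition~\ref{prp:depth}. The last inequality of the theorem follows from Propositions~\ref{prp:structure}(iii) and~\ref{prp:folds}(ii), together with Lemma~\ref{lem:poisson}. The middle inequality is trivial.

The first inequality is trivial along subsequences on which $\gamma_n\to\infty$, so assume that $\gamma_n$ is bounded. Then $\tau$ is at least a constant multiple of $n^{(d^2-1)/(5d-1)}$. Hence $\ell\asymp\log n$, and $\P(\cE_\eps)\to1$ by Proposition~\ref{prp:depth}.

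Let $G_i$ be the event that $\cF_i$ contains a folded face. By Proposition~\ref{prp:folds}(i),
\[
\P_\circ(G_i)\le p:=A\eps^{m/2}h^{4-m}=Ah^4\ell^m\to0.
\]
The number $I$ of cells satisfies $pI\le A\gamma_n$. The Lov\'asz local lemma \citep[Lem.~5.1.1]{AS} shows that, if the dependency graph has degree at most $D$ and $p\le x(1-x)^D$, then the probability that no $G_i$ occurs is at least $(1-x)^I$. Taking $x=2p$ gives the lower bound $e^{-A\gamma_n}$. We conclude with Lemma~\ref{lem:poisson} and Proposition~\ref{prp:structure}(ii). \qed

\section{Proof of Theorems~\ref{thm:area} and~\ref{thm:ci}}\label{sec:area}

Here $S$ and $\alpha$ are fixed, and constants may depend on $S$. Let $s_n^2=h^5$ if $d=2$ and $s_n^2=h^{m+4}\ell$ if $d\ge3$. Let $Z=\sum_{\cF}\xi$, and let $W$ be the total area of the flaps that appear in $\cF$ with both marks. By Proposition~\ref{prp:structure}(i),
\begin{equation}\label{reduction}
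\lambda(C_\alpha)-\lambda(\Gamma)=Z-W\qquad\text{on }\cE_\eps.
\end{equation}
Both sides are bounded by a polynomial in the number of sample points, and the probability that $\cE_\eps$ fails decays faster than any power of $n$. So the $L^2$ norm of their difference also decays faster than any power of $n$, in both models. We work in the Poisson model until Section~\ref{sec:end}.

We shall use a crude moment bound. For $q\in\{2,3\}$ and a function $g\ge0$ of marked simplices,
\begin{equation}\label{crude}
\E_\circ\Big(\sum_{\cF_i}g\Big)^q\le\ell^Ah^{-m}\int_{\Gamma_i}\int_0^{\ell^2}\int_{D_{y,h}(b)^d}g^q\Delta\;dw\,db\,dy.
\end{equation}
Indeed, the sum has at most $2n_i^d$ terms, where $n_i$ is the number of points in $\Omega_i$, a Poisson variable with mean at most $\ell^A$. So the $q$th power of the sum is at most $(2n_i^d)^{q-1}\sum g^q$. Now apply the Mecke formula and \eqref{intensity}.

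Assign each flap to the cell of a mark for which $\<\nu,\eta\>\le0$ at its barycenter. Lemma~\ref{lem:face}, Proposition~\ref{prp:folds}(i), the bound \eqref{crude} with Lemma~\ref{lem:flat}, and the bounded degree of the dependency graph give
\begin{equation}\label{W}
\E_\circ W\le\ell^Ah^{m+1}h^{4-m}=\ell^Ah^5,\qquad \Var_\circ W\le\ell^Ah^{2m+2}h^{4-m}=o(s_n^2).
\end{equation}
It remains to study $Z$.

\subsection{The mean}

By Proposition~\ref{prp:intensity},
\[
h^{-2}\,\E_\circ Z=\int_\Gamma\int_0^{\ell^2}\int_{D_{y,h}(b)^d}\big(h^{-m-2}\Delta\,\xi\big)\,j\,e^{-\tau\mu(\Cp(z))}\,dw\,db\,dy.
\]
By \eqref{xibound}, the integrand is at most $Ae^{-b/A}$ in absolute value. Lemma~\ref{lem:limit} and dominated convergence show that the integral tends to $\beta$.

If $\Gamma$ is $C^3$, the same lemma bounds the error. The term $\min\{1,h^2/\Delta^2\}$ has integral $O_b(h)$ in $w$, by Lemma~\ref{lem:flat}. The other errors in the integrand, and the volume of the symmetric difference between $D_{y,h}(b)^d$ and $D_y(b)^d$, are $O_b(h)$. All these errors carry the weight $e^{-b/A}$. Hence
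\begin{equation}\label{mean3}
\E_\circ Z=\beta h^2+O(h^3)\qquad\text{if $\Gamma$ is $C^3$.}
\end{equation}

To derive \eqref{beta2}, write $b=ks^2/2$, so that $D_y(b)=[-s,s]$ and $\omega_y(b)=2ks^3/3$. If $[w]=[c-l,c+l]$, then $\Delta=2l$, and \eqref{xiy} gives
\[
\xi_y=\Delta\Big\{\tfrac12k^2c^2-\tfrac16\kappa^2l^2-\tfrac12\kappa k(s^2-c^2-l^2)\Big\}.
\]
The measure $\Delta^2dw$ on $[-s,s]^2$ has mass $8s^4/3$. After normalization, $c^2$ and $l^2$ have means $s^2/15$ and $2s^2/5$. Thus $\int\Delta\xi_y\,dw=\frac4{45}s^6(k^2-8\kappa k-2\kappa^2)$. Integrating against $\pi_y(b)\,db=\frac12k^2se^{-2ks^3/3}ds$ gives \eqref{beta2}.

\subsection{The variance}

The main step is to show that distinct faces contribute no logarithm, even when both are slivers.

\begin{prp}\label{prp:var}
Let $\zeta$ be a function of marked simplices with $|\zeta|\le|\xi|$. Then
\[
\Big|\Var_\circ\sum_\cF\zeta-\E_\circ\sum_\cF\zeta^2\Big|\le Ah^{m+4}.
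\]
\end{prp}

\begin{proof}
Expand the square of the sum. The pairs formed by the two marks of one flap contribute at most $\ell^Ah^{2m+2}h^{4-m}$, by \eqref{xibound} and Proposition~\ref{prp:folds}(i). By the Mecke formula, the rest of the difference is
\begin{equation}\label{pairs}
\sum_{k=0}^m\frac{\tau^{2d-k}}{k!\,((d-k)!)^2}\int_{S^{2d-k}}\sum_{z,z'}\zeta\zeta'\Big\{\chi\,e^{-\tau\mu(\Cp(z)\cup\Cp(z'))}-\mathbf 1_{\{k=0\}}e^{-\tau\mu(\Cp(z))-\tau\mu(\Cp(z'))}\Big\}dx.
\end{equation}
Here the two simplices share $k$ vertices, their marks $z,z'$ have depth at most $\eps$, and $\chi$ is the indicator that no vertex of either simplex lies in the ball of the other.

The expression in braces vanishes when the caps are disjoint, and is at most $Ae^{-\max(b,b')/A}$ in absolute value. For an integer $\bar b\in[1,\ell^2+1]$, let $I_k$ be the integral of $\tau^{2d-k}|\xi\xi'|$ over the pairs with intersecting caps and $b,b'\le\bar b$. It suffices to prove that $I_k\lesssim h^{m+4}$, where $\lesssim$ now allows powers of $\bar b$. We may then sum over $\bar b$.

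By \eqref{intensity} and \eqref{xibound}, the integral of $\tau^d|\xi|$ over $b\le\bar b$ and $P(z)\in\Gamma'$ is $\lesssim h^2\lambda(\Gamma')$. If the caps intersect, then $\|P(z)-P(z')\|\lesssim h$. Hence $I_0\lesssim h^2\cdot h^{m+2}$.

For $k\ge1$, define
\[
\psi(x_1,\dots,x_m)=\tau\int_S\sum_{z:\,b\le\bar b}|\xi|\,dx_d.
\]
Then
\[
I_k=\tau^k\int\Big(\tau^{m-k}\int\psi\,dx_{k+1}\cdots dx_m\Big)^2dx_1\cdots dx_k.
\]
Given $x_1$, the function $\psi$ vanishes unless the other points lie in a set of volume $\lesssim1/\tau$. By the Cauchy--Schwarz inequality, $I_k\lesssim I_m=\tau^m\int\psi^2$.

Let $\Lambda$ be the part of the circle $\Lambda_m$ on which $b\le\bar b$, and let $|\Lambda|$ be its length. By Lemma~\ref{lem:cap}(ii), $\Lambda$ lies within distance $\lesssim h$ of $x_1+\alpha\eta(x_1)$, so $|\Lambda|\lesssim h$. We have $\lambda(S\cap\partial B(z,\alpha))\lesssim h^m$, and $|\xi|\delta_d\lesssim h^{2m+2}$ by Lemma~\ref{lem:face}. So \eqref{BP1} with $k=m$ gives
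\[
\psi\lesssim\tau h^{3m+2}|\Lambda|/\delta_m,\qquad\text{and hence}\qquad \psi^2\lesssim h^{4m+1}|\Lambda|/\delta_m^2.
\]
By \eqref{param}, $\delta_m\ge h^{m-1}V/A$. Using \eqref{BP2} with $k=m$ and then Lemma~\ref{lem:flat},
\[
\tau^m\int_{S^m}\frac{|\Lambda|}{\delta_m^2}\,dx
=\tau^m\int_{\{0\le b\le\bar b\}}\int_{(S\cap\partial B(z,\alpha))^m}\frac{d\lambda^m}{\delta_m}\,dz
\lesssim\tau^m\,h^2\,h^{m^2}h^{1-m}=h^{3-3m}.
\]
Therefore $I_m\lesssim h^{m+4}$.
\end{proof}

\paragraph{The case $d\ge3$.}
By Proposition~\ref{prp:var}, we only need to evaluate
\[
h^{-m-4}\,\E_\circ\sum_\cF\xi^2=\int_\Gamma\int_0^{\ell^2}\int_{D_{y,h}(b)^d}\big(h^{-m-2}\Delta\,\xi\big)^2\,j\,e^{-\tau\mu(\Cp(z))}\,\frac{dw}{\Delta}\,db\,dy.
\]
Write $w_d=w'\pm h^\theta e$, where $w'\in\Pi$, $e$ is a unit normal of $\Pi$ and $\theta\in\R$. Then $\Delta=Vh^\theta$ and $dw_d/\Delta=\ell V^{-1}d\theta\,dw'$.

By \eqref{xibound}, $h^{-m-2}\Delta\xi\lesssim\min\{1,e^{1-\theta}\}$. On the domain of integration, $\theta\ge-\log(1+A\sqrt b)$. By Lemma~\ref{lem:flat}, the integrand divided by $\ell$ is therefore dominated by an integrable function. It tends to zero for $\theta>1$, by \eqref{xibound}. It also tends to zero for $\theta<0$, because $w_d$ leaves the domain. For $0<\theta<1$ we have $h\ll\Delta\ll1$, and Lemma~\ref{lem:limit} gives almost everywhere the limit
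\[
\Big(\frac{Q(w_1,\dots,w_m,w')^2}{2\,m!}\Big)^2\frac{\pi_y(b)}{V}\,\mathbf 1\{w_1,\dots,w_m,w'\in D_y(b)\}.
\]
Adding the two signs gives $\Var_\circ Z\sim\sigma^2s_n^2$, with $\sigma^2<\infty$ as in \eqref{sigma}. We have $\sigma^2>0$ because $Q>0$ near the configuration $w^*$ in the proof of Proposition~\ref{prp:folds}.

\paragraph{The case $d=2$.}
Now all the terms of \eqref{pairs} matter. Let $S_\kappa=\{(u,s):s\le-\kappa u^2/2\}$. For $p_i,p_j\in S_\kappa$, let $B_{ij}$ be the part of $S_\kappa$ strictly above the parabola with second derivative $1/\alpha$ through $p_i$ and $p_j$. Let $\xi_{ij}=\int(f'^2/2+\kappa f)\,du$, where $f(u)=s(u)+\kappa u^2/2$ and $u\mapsto s(u)$ describes the chord $[p_ip_j]$. Define
\begin{equation}\label{sigma2}
\begin{split}
\sigma^2=\int_\Gamma\Big[&\frac12\int\xi_{12}^2\,e^{-\mu(B_{12})}+\int\xi_{12}\xi_{13}\,\chi\,e^{-\mu(B_{12}\cup B_{13})}\\
&+\frac14\int\xi_{12}\xi_{34}\big\{\chi\,e^{-\mu(B_{12}\cup B_{34})}-e^{-\mu(B_{12})-\mu(B_{34})}\big\}\Big]dy.
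\end{split}
\end{equation}
In the inner integrals, $\kappa=L_y$, the point $p_1$ runs over $\{0\}\times(-\infty,0]$, and the other points run over $S_\kappa$. The factor $\chi$ is the indicator that no endpoint of either chord lies in the region $B_{ij}$ of the other.

By Lemma~\ref{lem:face}, a segment has at most one shallow mark, and $\xi\lesssim h^3$. In \eqref{pairs} and in $\E_\circ\sum\xi^2$, use coordinates at $y=P(x_1)$ and write $x_i=(hu_i,h^2s_i)$ and $p_i=(u_i,s_i)$. Then $\tau\,dx_1=h^{-1}J\,ds_1dy$, and $\tau\,dx_i=dp_i$ for $i\ge2$.

After division by $h^5$, the integrands are bounded by $Ae^{-\max(b,b')/A}$. They vanish unless $\|p_i\|\le A(1+\max(b,b'))$ for all $i$, so they are dominated by $A\exp(-\max_i\|p_i\|/A)$. At a regular point $y$, for almost all $(p_i)$, the rescaled caps converge to the sets $B_{ij}$ by \eqref{taylor}. Inserting \eqref{taylor} in \eqref{split}, as in Lemma~\ref{lem:limit}, gives $h^{-3}\xi\to\xi_{ij}$. Thus $h^{-5}\Var_\circ Z\to\sigma^2$.

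To prove that $\sigma^2>0$, let $Y$ be the total length of the edges in $\cF$. It equals $Z+\lambda(\Gamma)$ on $\cE_\eps$, so it suffices to show that $\Var_\circ Y\ge h^5/A$. In coordinates $(hu,h^2s)$ at $y_0\in\Gamma$, consider the rectangles
\[
R_\pm=\{|u\mp1|\le\tfrac14,\ -1\le s+s_0\le0\},\qquad R_0=\{|u|\le\tfrac14,\ 1\le s+s_0\le2\}.
\]
The constant $s_0$ is chosen large enough for them to lie in $S$.

Suppose that a ball $B(z,\alpha)$ of depth at most $a_0$ has a point $x_0\in R_0$ in its closure, and misses two points $x_\pm\in R_\pm$. Then
\[
0\le\alpha^2-\|z-x_0\|^2\le\|x_\pm-x_0\|^2-2\<z-x_0,x_\pm-x_0\>.
\]
Using both signs shows that the first coordinate of $z$ is $O(h)$, and then that $\|z-x_0\|=\alpha+O(h^2)$. Since the depth is at most $a_0$, we get $z=(O(h),\alpha+O(h^2))$. By Lemma~\ref{lem:cap}, $\Cp(z)$ lies in a set $\Omega=\Omega_{y_0}(Ah)$, which we take to contain the three rectangles.

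Call $y_0$ \emph{active} if $\Omega$ contains exactly three sample points $x_-,x_0,x_+$, one in each rectangle. This has probability at least $1/A$. In that case $x_0$ lies above the chord $[x_-x_+]$. By the previous paragraph, the edges of $\cF$ whose closed ball meets $R_0$ are then exactly $[x_-x_0]$ and $[x_0x_+]$. The other edges do not change when $x_0$ moves within $R_0$.

Choose at least $1/(Ah)$ points $y_0$ with disjoint sets $\Omega$. Condition on which of them are active, and on the whole sample except the positions of the corresponding points $x_0$. These points are then independent and uniform in their rectangles, and $Y$ is a constant plus the sum of the terms $\|x_0-x_-\|+\|x_0-x_+\|$. Each term has derivative at least $h/A$ in the vertical coordinate of $x_0$, which ranges over an interval of length $h^2$. Its conditional variance is thus at least $h^6/A$. Taking expectations gives $\Var_\circ Y\ge h^5/A$.

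\subsection{The normal limit}

We use the following form of \citet[Th.~2.7]{CS}. Suppose that $I$ centered variables have a dependency graph of bounded degree, that their third absolute moments are at most $\vartheta$, and that their sum has variance $s^2$. Then the Kolmogorov distance from the standardized sum to the normal law is at most $AI\vartheta/s^3$. For our cells, $I\le Ah^{-m}$.

If $d=2$, then \eqref{crude} gives $\vartheta\le\ell^Ah^9$ for the centered sums $\sum_{\cF_i}\xi$. The distance is at most $\ell^Ah^{1/2}$, which tends to zero.

If $d\ge3$, we first discard the flattest faces. Let $t=he^{\sqrt\ell}$, and write $Z=Z'+Z''$, where $Z''$ is the sum over the faces with $\Delta<t$. By Propositions~\ref{prp:var} and~\ref{prp:intensity}, the bound \eqref{xibound} and Lemma~\ref{lem:flat},
\[
\Var_\circ Z''\le Ah^{m+4}\Big(1+\int_0^t\frac{u\,du}{\max\{u,h\}^2}\Big)\le Ah^{m+4}\sqrt\ell=o(s_n^2).
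\]
So $\Var_\circ Z'\sim\sigma^2s_n^2$. For the cell sums of $Z'$, \eqref{crude} gives $\vartheta\le\ell^Ah^{3m+6}\int_t^\infty u^{-2}du$. Since $m\ge2$,
\[
I\vartheta/s_n^3\le\ell^Ah^{m/2}/t\le\ell^Ae^{-\sqrt\ell}\to0.
\]
Hence $Z'$ is asymptotically normal, and so is $Z$.

\subsection{Conclusion}\label{sec:end}

Let $\tilde Y=(Z-W-\E_\circ(Z-W))/(\sigma s_n)$. By the above and \eqref{W}, in the Poisson model $\tilde Y$ is asymptotically standard normal and $\E_\circ\tilde Y^2\to1$. It is a function of the sample in $\{\rho\ge-\eps\}$. By Lemma~\ref{lem:poisson}, it is also asymptotically standard normal for the sample $\cX_n$, and $\limsup\E\tilde Y^2\le1$. Uniform integrability gives $\E\tilde Y\to0$, and Fatou's lemma gives $\E\tilde Y^2\to1$.

Together with \eqref{reduction}, this proves the variance formula and the normal limit for $\lambda(C_\alpha(\cX_n))$. It also shows that
\begin{equation}\label{final}
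\E\lambda(C_\alpha)-\lambda(\Gamma)=\E_\circ Z+O(\ell^Ah^5)+o(s_n).
\end{equation}
Since $s_n=o(h^2)$, Theorem~\ref{thm:area} follows.

Now let $d\in\{2,3\}$ and let $\Gamma$ be $C^3$. In these dimensions $h^3=o(s_n)$, so \eqref{mean3} and \eqref{final} give $\E\lambda(C_\alpha)=\lambda(\Gamma)+\beta h^2+o(s_n)$. Doubling the sample size divides $h^2$ by $2^{2/(d+1)}$. The term in $\beta$ therefore cancels in $\hat\lambda_j$, and $\E\hat\lambda_j=\lambda(\Gamma)+o(s_n)$. By Theorem~\ref{thm:area} and the independence of the subsamples, the variables $(\hat\lambda_j-\lambda(\Gamma))/s_n$ converge jointly to independent centered normal variables with a common positive variance. Theorem~\ref{thm:ci} follows from the continuous mapping theorem. \qed

\section{Comparison with numerical experiments}\label{sec:num}

We have run no new simulations, but those of \citet{AR} provide a check. They sampled from the annulus with radii $1/4$ and $1$, whose boundary circles have curvatures $-4$ and $1$. Formula \eqref{beta2} gives the following values.
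\begin{center}
\begin{tabular}{c|ccccc}
$\alpha$&0.05&0.10&0.15&0.20&0.24\\ \hline
$\beta$&26.7&8.72&2.76&$-1.65$&$-11.4$
\end{tabular}
\end{center}
By Theorem~\ref{thm:area}, the mean absolute error is asymptotic to $|\beta|h^2$. The table predicts that $\alpha=0.2$ is the best of these five values, which is what they observed. It also predicts that the ratio of the errors at $0.24$ and $0.2$ tends to $6.9$, and they reported about $6.7$. Their confidence interval $(-0.86,-0.82)$ for the exponent of the standard deviation contains the true value $-5/6$. Finally, $\beta\to-\infty$ as $\alpha\uparrow1/4$, in line with the breakdown they saw at $\alpha=r$.

\section{Discussion}\label{sec:disc}

{\em Removing the flaps.} The negative part of Theorem~\ref{thm:top} concerns the union of all $\alpha$-faces. Flaps can be recognized from the data, and deleting them leaves the set $\partial U$ of Proposition~\ref{prp:structure}. We have not determined in which dimensions $\partial U$ is a manifold.

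{\em Confidence intervals.} The coverage in Theorem~\ref{thm:ci} is asymptotically exact for each fixed set with a $C^3$ boundary. We make no claim of uniformity, or of minimax optimality, over the class defined by the rolling condition alone. For $d\ge4$, our bound on the remainder in \eqref{mean3} exceeds the standard deviation, so the method would require more terms of the bias.

{\em Choice of $\alpha$.} For the topology, Theorem~\ref{thm:top} favors a radius comparable to $r$. For the area, $\beta$ can change sign as $\alpha$ varies, as it does for the annulus. It would be useful to locate a zero of $\beta$ from the data.

\end{document}
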